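\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Avoiding a subvariety of a complex torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complement of a $d$-dimensional subvariety of a complex
torus of dimension $n>6d>0$ is dominable by $\CC^n$. In dimension three,
by contrast, the complement of a curve need not be dominable.
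\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A=\CC^n/\Lambda$ be a compact complex torus, let $W\subseteq A$ be a
closed analytic subvariety, and let $\tW\subseteq\CC^n$ be its preimage. A
holomorphic map from $\CC^n$ to an $n$-dimensional manifold is
{\em nondegenerate} if its Jacobian does not vanish identically, and a
manifold receiving such a map is {\em dominable}. Affine space remains
dominable when an algebraic subvariety of codimension at least two is
removed \cite{Gromov} or blown up \cite{LT}. We ask whether the same holds
for $A$. The two extreme dimensions of $W$ are understood.

\begin{ex}[divisors]
If $W$ is an ample divisor, then $A\setminus W$ is of logarithmic general
type, and hence is not dominable.
\end{ex}

\begin{ex}[finite sets]
If $n\geq2$ and $W$ is finite, then $A\setminus W$ is dominable. This goes
back to Buzzard and Lu \cite{BL}; see also \cite[Chapter 5]{Forstneric}.
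It answers the question for $n=2$.
\end{ex}

For a simple torus we know of no published result, in either direction,
with $0<\dim W<n-1$. We show that both answers occur in this range.
Subvarieties of small dimension can always be avoided.

\begin{thm}\label{thm:Positive}
Let $A$ be a compact complex torus of dimension $n$, and let $W\subseteq A$
be a closed analytic subvariety of dimension $d\geq1$. If $n>6d$, then
every point of $A\setminus W$ lies in the image of a locally biholomorphic
map $\CC^n\to A\setminus W$.
\end{thm}

However, codimension two is not enough, already in the first dimension
beyond the theorem of Buzzard and Lu. For $\tau$ in the Siegel upper half
space of degree three, put $A_\tau:=\CC^3/(\ZZ^3+\tau\ZZ^3)$.

\begin{thm}\label{thm:Negative}
For Lebesgue-almost every $\tau$ the following holds. Let
$W_0\subseteq A_\tau$ be a smooth connected curve. Then there is a finite
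union $W$ of pairwise disjoint translates of $W_0$ such that every
nondegenerate holomorphic map $\CC^3\to A_\tau$ meets $W$ transversally at
some point. In particular, $A_\tau\setminus W$ is not dominable.
\end{thm}

To explain where the room in Theorem~\ref{thm:Positive} comes from, choose
coordinates with $\ZZ^n\subseteq\Lambda$. A disc of radius $L$ parallel to
a coordinate axis winds around a cylinder, so its image in $A$ has area
$O(L)$ rather than $L^2$. Large coordinates therefore cost only half of
what small coordinates gain. For $r\in\RR^n$ write
$r_j^\pm:=\max(\pm r_j,0)$, let $P(r):=\sum r_j^+$ and $N(r):=\sum r_j^-$,
let $T(r)$ be the sum of the $d$ largest $r_j^-$, and set
\[ h(r):=P(r)-2N(r)+2T(r). \]
In Section~\ref{sec:Room} we prove the following criterion, in which
$\Log z:=(\log|z_1|,\ldots,\log|z_n|)$.

\begin{prop}\label{prop:Room}
Suppose that $\ZZ^n\subseteq\Lambda$ and $p\in\CC^n\setminus\tW$. Let
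$D\subseteq(\CC^*)^n$ be a set on which $h(\Log z)\leq C-\eta|\Log z|$, for
some $C,\eta>0$. Then the proportion of points $a$ in the polydisc
$\{\max_j|a_j-p_j|\leq2\delta\}$ for which $a+\delta D$ meets $\tW$ tends
to $0$ as $\delta\to0$.
\end{prop}

We apply it to the exponential of a thin Fatou--Bieberbach domain. Thin
domains of this kind are also the starting point of \cite{RR} and
\cite{BL}.

The same cylinders are the main difficulty in Theorem~\ref{thm:Negative}.
If a volume-preserving map of $\CC^3$ stretches one direction by $L$, it
may shrink the other two by $L^{-1/2}$, and this is just the width of the
gaps that one expects around a cylinder. In Section~\ref{sec:Ribbons} we
construct a curve that meets every ribbon that is slightly wider than
this, or slightly bent. In Section~\ref{sec:Proofs} we show that an entire
map cannot be on the borderline everywhere.

\begin{cor}\label{cor:Blowup}
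The blow-up of a compact complex torus of dimension at least seven along a
smooth curve is dominable. On the other hand, there is a simple abelian
threefold whose blow-up along some smooth curve is not dominable, and
hence is not an Oka manifold.
\end{cor}

The closest earlier work on such threefolds is by Winkelmann
\cite{Winkelmann}. He found a blow-up of an abelian threefold along a
curve in which all Brody curves lie in the exceptional divisor, although
dense entire curves exist. Discrete subsets of $\CC^n$ that no
nondegenerate map can avoid were constructed by Rosay and Rudin \cite{RR}.

\section{Room along the periods}\label{sec:Room}

In this section $\ZZ^n\subseteq\Lambda$. This can always be arranged,
because $\Lambda$ contains a complex basis of $\CC^n$.

\subsection*{A covering estimate}

The next lemma is of Vitushkin type; compare \cite{YC}.

\begin{lm}\label{lm:Cover}
Let $Z\subseteq\RR^m$ be a compact semianalytic set of dimension at most
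$e$. There is a constant $C$ with the following property. For every affine
map $\alpha:\RR^m\to\RR^q$ with $q\leq m$, and every axis-parallel box $Q$
with sides $\ell_1\geq\cdots\geq\ell_q\geq1$, the set $\alpha(Z)\cap Q$ is
covered by at most $C\ell_1\cdots\ell_{\min(e,q)}$ unit cubes.
\end{lm}

\begin{proof}
Translate the unit grid so that its planes of codimension greater than $e$
miss $\alpha(Z)$. If a closed cube meets $\alpha(Z)$, take a minimal face
that does. The relative interior of this face contains a connected
component of the intersection of $\alpha(Z)$ with the plane of the face.
By Gabrielov's uniform finiteness theorem, the number of components of the
intersection of $Z$ with an affine subspace is bounded. So each plane
accounts for boundedly many cubes. Finally, the cubes meeting $Q$ involve
$O(\ell_1\cdots\ell_{\min(e,q)})$ planes of codimension at most $e$.
\end{proof}

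\begin{proof}[Proof of Proposition~\ref{prop:Room}]
Let $\delta\leq1$. For $\rho\in\ZZ^n$, let $E_\rho$ be the set of those $a$
in our polydisc for which some $w\in\tW$ satisfies
$|w_j-a_j|\leq\delta e^{\rho_j}$ for all $j$. We claim that, uniformly in
$\delta$ and $\rho$,
\begin{equation}\label{eq:Bad}
\operatorname{vol}E_\rho=O(\delta^{2n}e^{h(\rho)}).
\end{equation}

Put $S:=\{j\mid\rho_j<0\}$. For $j\in S$ we have $|w_j-p_j|\leq3\delta$.
For $j\notin S$ we have $|\im(w_j-p_j)|\leq3e^{\rho_j}$, and subtracting an
integer from $w_j$ changes neither the condition $w\in\tW$ nor the
projection $w_S\in\CC^S$. Thus $w_S$ is the projection of a point of $\tW$
in one of $O(e^{P(\rho)})$ boxes of bounded size. The part of $\tW$ in
such a box lies in a $\Lambda$-translate of a fixed compact semianalytic
set of real dimension $2d$.

Divide the $j$-th coordinate by $\delta e^{\rho_j}$, for $j\in S$, and
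apply Lemma~\ref{lm:Cover}. The possible values of $w_S$ are then covered
by $O(e^{P(\rho)+2T(\rho)})$ polydiscs with radii $\delta e^{\rho_j}$. Each
of these accounts for a set of points $a$ of volume
$O(\delta^{2n}e^{-2N(\rho)})$. This proves \eqref{eq:Bad}.

Let $I\subseteq\ZZ^n$ be obtained by rounding up all coordinates of the
points of $\Log D$. If $a+\delta D$ meets $\tW$, then $a\in E_\rho$ for
some $\rho\in I$. As $h$ is Lipschitz, the hypothesis on $D$ gives
$\sum_{\rho\in I}e^{h(\rho)}<\infty$. For each fixed $\rho$, the set
$E_\rho$ is empty when $\delta$ is small, because $p\notin\tW$. Dominated
convergence completes the proof.
\end{proof}

\subsection*{A thin domain}

Put $\omega:=(e^{2\pi ij/n})_{j=1}^n\in\CC^n$.

\begin{lm}\label{lm:Plane}
If $n>6d\geq6$, then there is $\eta>0$ such that
$h(\re(t\omega))\leq-\eta|t|$ for all $t\in\CC$.
\end{lm}

\begin{proof}
We may assume that $|t|=1$. Put $r:=\re(t\omega)$ and $x:=\pi/n$. Since
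$\sum r_j=0$, we have $h(r)=2T(r)-N(r)$. The sum of $m$ cyclically
consecutive numbers $-r_j$ equals $\cos\varphi\,\sin(mx)/\sin x$, where
$\varphi$ is the argument of the corresponding sum of the $-t\omega_j$.

If $n$ is even, we can take $m=n/2$ and $|\varphi|\leq x$. If $n$ is odd,
we can take one of $m=(n\pm1)/2$ and $|\varphi|\leq x/2$. Either way,
$N(r)\sin x\geq\cos x$. The smallest entries of $r$ are consecutive, and
$dx\leq\pi/6-x/6$, so
\[ 2T(r)\sin x\leq2\sin(dx)\leq\cos(x/6)-\sqrt3\sin(x/6)\leq1-x/4. \]
Finally, $1-x/4<1-x^2/2\leq\cos x$, because $x\leq\pi/7<1/2$.
\end{proof}

\begin{lm}\label{lm:Basin}
For $n\geq2$ there is a domain $\Omega_0\subseteq\CC^n$, containing $0$ and
biholomorphic to $\CC^n$, on which $|u_j|\leq2+2|u_1|^{1/2}$ for all
$j\geq2$.
\end{lm}

\begin{proof}
The shift-like automorphism
$(u_1,\ldots,u_n)\mapsto(u_2,\ldots,u_n,u_1/2+u_2^2)$ has an attracting
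fixed point at $0$. By \cite[Appendix]{RR}, the basin $\Omega_0$ of such a
point is biholomorphic to $\CC^n$. A point of $\Omega_0$ extends to a
bounded sequence with $u_{k+n}=u_k/2+u_{k+1}^2$. So
$m:=\sup_{k\geq2}|u_k|$ satisfies $m^2\leq\frac32\max(|u_1|,m)$, and the
bound follows.
\end{proof}

\section{A curve that meets all ribbons}\label{sec:Ribbons}

Now let $A=A_\tau=\CC^3/\Lambda$. We write $\Lambda^*$ for the lattice of
complex-linear forms $\xi$ on $\CC^3$ with $\re\xi(\Lambda)\subseteq\ZZ$.
The characters of $A$ are the functions $e^{2\pi i\re\xi}$ with
$\xi\in\Lambda^*$. The letter $v$ always denotes a vector with
$1\leq|v|\leq2$.

\subsection*{The choice of the lattice}

For a real subspace $E$ spanned by elements of $\Lambda^*$, let $V(E)$ be
the covolume of $E\cap\Lambda^*$ in $E$. Let $\theta(E,v)$ be the maximum
of $|\xi(v)|$ over the unit vectors $\xi\in E$.

\begin{lm}\label{lm:Dioph}
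For almost every $\tau$ and every $\delta>0$ there is $c>0$ such that
\[ \theta(E,v)\geq c\,V(E)^{-3/(m-2)-\delta} \]
for all $v$ and all such $E$ of dimension $m\in\{3,4\}$.
\end{lm}

\begin{proof}
Let $\tau$ vary in a compact set. The principal polarisation identifies
$\Lambda^*$ with $\ZZ^6$ in such a way that
$|\xi(v)|=|\xi\cdot(y,\tau y)|$, where $y:=(\im\tau)^{-1}\bar v$. So we may
fix a rational subspace $E\subseteq\RR^6$. If $\theta(E,v)\leq\theta$, then
$(y,\tau y)$ lies within $O(\theta)$ of $E^\perp\otimes\CC$.

The projective space of $E^\perp\otimes\CC$ has a $\theta$-net consisting
of $O(\theta^{2m-10})$ unit vectors $(y_0,y_1)$. One of these satisfies
$|\tau y_0-y_1|=O(\theta)$. For small $\theta$ this keeps $y_0$ away from
$0$, and it confines $\tau$ to a set of measure $O(\theta^6)$. Hence the
set of $\tau$ with $\min_v\theta(E,v)\leq\theta$ has measure
$O(\theta^{2m-4})$, uniformly in $E$. There are $O(V^6)$ rational subspaces
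of covolume at most $V$ \cite{Schmidt}, so the Borel--Cantelli lemma
applies.
\end{proof}

We fix such a $\tau$ for the rest of the paper. Then $A$ contains no
elliptic curve, so it is simple.

\begin{lm}\label{lm:Count}
Let $K\geq1$ and $\lambda,\delta>0$, and put
$R:=\{\xi\in\Lambda^*\mid|\xi|\leq K,\ |\xi(v)|\leq\lambda\}$.
\begin{enumerate}
\item If $R$ has rank at least three, then, with $x:=K^2\lambda$,
\[ \#R\lesssim K^{2+\delta}(x^{1/3}+x)+K^4\lambda^2. \]
\item If $R$ has rank at most two, then $\#R\lesssim K^2$. If moreover
$1\leq K_0\leq K$ and $R$ does not contain two independent vectors of
length at most $K_0$, then $\#R\lesssim K^2/K_0$.
\end{enumerate}
Here rank and independence are over $\RR$, and the constants depend only
on $\tau$ and $\delta$.
\end{lm}

\begin{proof}
Let $E$ be the span of $R$, let $m:=\dim E$ and $V:=V(E)$, and let
$Q\subseteq E$ be the convex body defining $R$. Then $V\lesssim K^m$, and
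\[ \#R\lesssim\operatorname{vol}_m(Q)/V\lesssim
V^{-1}\min\bigl(K^m,\ K^{m-1}\lambda/\theta(E,v)\bigr). \]
For $m=3$ and $m=4$, insert Lemma~\ref{lm:Dioph} with $\delta/4$, and bound
the minimum by the geometric mean with weights $(\frac23,\frac13)$ and
$(\frac13,\frac23)$, respectively. This gives $K^{2+\delta}x^{1/3}$ and
$K^{2+\delta}x^{2/3}$. For $m=5$, the space $E$ meets the orthogonal
complement of $\{\xi\mid\xi(v)=0\}$ nontrivially, so $\theta(E,v)\geq1$ and
we get $K^2x$. For $m=6$ we have $\operatorname{vol}Q\lesssim K^4\lambda^2$.

If $m\leq1$, then $\#R\lesssim K$. If $m=2$, then
$\#R\lesssim(\mu_1\mu_2)^{-1}$, where $K^{-1}\lesssim\mu_1\leq\mu_2\leq1$
are the successive minima of $Q$. The extra hypothesis in (2) gives
$\mu_2>K_0/K$.
\end{proof}

\subsection*{Ribbons}

Let $0<\gamma\leq10^{-3}$.

\begin{de}\label{de:Ribbon}
Let $L$ and $\eps$ be integer powers of $2$ with
$L^{-2/3}\leq\eps\leq L^{-1/3}$, and let $\kappa\geq0$ satisfy
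\begin{equation}\label{eq:Large}
L\eps(\eps+\kappa L^2)\geq L^\gamma.
\end{equation}
A {\em $\gamma$-ribbon of length $L$} is a holomorphic map
$\Phi:\{|s|\leq L^{1+\gamma},\ |t|\leq L^\gamma\eps\}\to\CC^3$ such that
\[ |\partial_s\Phi-v|\leq L^{-\gamma},\qquad
|\partial_t\Phi-g|\leq L^{-\gamma},\qquad
|\partial_s^2\Phi-\kappa b|\leq L^{-\gamma}\kappa+L^{-10} \]
for some $v$ and some unit vectors $b,g$ with
$|v\wedge b|,|v\wedge g|\geq1$.
\end{de}

\begin{prop}\label{prop:Ribbon}
Let $W_0\subseteq A$ be a smooth connected curve. There are a number
$L_0(\gamma)$ and a finite disjoint union $W(\gamma)$ of translates of
$W_0$ such that every $\gamma$-ribbon of length at least $L_0(\gamma)$
meets $\tW(\gamma)$ transversally at some point.
\end{prop}

\begin{proof}
We use the second moment method and a union bound. Constants may depend on
$A$, $W_0$ and $\gamma$, and $L$ is large. Fix a smooth probability density
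$\chi$ on $\CC$, supported in $\{|z|\leq1/2\}$, with $\chi(0)>0$.

\smallskip\noindent{\em Step 1: arcs.}
Since $A$ is simple, $W_0-W_0$ generates $A$. So no open piece of $\tW_0$
lies in a complex affine plane. Let $v,b,g$ be as in
Definition~\ref{de:Ribbon}, and let $\Pi\subseteq\CC^3$ be a real subspace
of dimension four. For a local parametrisation $\alpha$ of $\tW_0$, none of
\[ \det(v,\alpha',\alpha''),\qquad\det(v,b,\alpha'),\qquad
\det(v,g,\alpha') \]
vanishes identically. Moreover, $\CC\alpha'\oplus\Pi=\CC^3$ on a dense open
set. Indeed, write $\Pi=\{\re\xi_1=\re\xi_2=0\}$. If the sum failed to be
direct on an open set, then $\xi_1(\alpha')/\xi_2(\alpha')$ would be real,
hence constant, and $\alpha$ would be planar.

The quadruples $(v,b,g,\Pi)$ form a compact set. Hence there are
$\eta,r_0>0$ and finitely many holomorphic arcs
$\alpha:\{|z|\leq1\}\to\tW_0$ such that, for each quadruple, one of the
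arcs has the following properties. Here $\nu_\alpha:=\alpha_*\chi$.
\begin{itemize}
\item[(a)] $|\det(v,g,\alpha')|\geq\eta$ everywhere.
\item[(b)] If $|\xi(v)|\leq\eta|\xi|$, then
$|\xi(\alpha')|+|\xi(\alpha'')|\geq\eta|\xi|$ everywhere. If also
$|\xi(b)|\leq\eta|\xi|$, then $|\xi(\alpha')|\geq\eta|\xi|$ everywhere.
\item[(c)] The convolution of $\nu_\alpha$ with the uniform probability
measure on the unit ball of $\Pi$ dominates $\eta$ times Lebesgue measure
on some ball of radius $r_0$.
\end{itemize}
Choose a finite set $F\subseteq A$ that meets every ball of radius $r_0$.
Since $W_0-W_0$ has measure zero, we can arrange that $W_1:=W_0+F$ is a
disjoint union. Let $\nu$ be the average of the $F$-translates of
$\nu_\alpha$, regarded as a measure on $A$. If $H\subseteq A$ is a real
subtorus whose Lie algebra contains $\Pi$, then (c) gives
\begin{equation}\label{eq:Positive}
\nu*m_H\gtrsim m_A
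\end{equation}
for the Haar probability measures $m_H$ and $m_A$.

\smallskip\noindent{\em Step 2: one ribbon and one random translate.}
Let $\Phi$ be a ribbon, put $c(s):=\Phi(s,0)$, and let $\mu$ be the image
of $\chi$ under $z\mapsto c(Lz)$. By Cauchy's estimates, on $\{|s|\leq L\}$
the map $c$ is within $L^{-2}$ of its Taylor polynomial of degree
$D:=\lceil5/\gamma\rceil$. Put $K_0:=L^{1/(12D)}$. Let $\Xi$ consist of the
elements of $\Lambda^*$ in the real span of
\[ \{\xi\in\Lambda^*\mid|\xi|\leq K_0,\ |\xi(v)|\leq L^{-1/2}\}. \]
Three independent vectors in this set would span a space $E$ with
$V(E)\leq K_0^3$ and $\theta(E,v)\lesssim K_0^2L^{-1/2}$, contrary to
Lemma~\ref{lm:Dioph}. So $\Xi$ has rank at most two, and its annihilator
$H\subseteq A$ has real dimension at least four. Choose $\Pi$ in the Lie
algebra of $H$, and let $\alpha$ and $\nu$ belong to $(v,b,g,\Pi)$.

Let $\psi$ be a smooth probability density supported in the unit ball of
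$\CC^3$, and let $\psi_\eps$ be its rescaling to radius $\eps$. On $A$
consider the function $X:=\mu*\check\nu*\psi_\eps$, where $\check\nu$ is
the reflection of $\nu$. By \eqref{eq:Positive} we have $X*m_H\gtrsim1$
everywhere. Hence
\begin{equation}\label{eq:Variance}
m_A\{X=0\}\lesssim\|X-X*m_H\|_2^2
=\sum_{\xi\notin\Xi}|\hat\mu(\xi)|^2|\hat\nu(\xi)|^2|\hat\psi(\eps\xi)|^2.
\end{equation}
We claim that this is $O(L^{-\beta})$ for some $\beta=\beta(\gamma)>0$. Note
that $\hat\mu(\xi)$ is an oscillatory integral with phase
$\re\varphi$, where $\varphi(z):=\xi(c(Lz))$.

If $|\xi|\leq K_0$ and $\xi\notin\Xi$, then $|\varphi'(0)|>L^{1/2}$. The van
der Corput estimate for polynomial phases of degree $D$
\cite[Proposition 2.1]{SW} gives $|\hat\mu(\xi)|\lesssim L^{-1/(2D)}$. So
these terms contribute $O(K_0^6L^{-1/D})=O(L^{-1/(2D)})$.

Put $\delta:=\gamma/12$. The following terms with $|\xi|>K_0$ contribute
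less than any power of $L$.
\begin{itemize}
\item Those with $|\xi|>L^\delta/\eps$, by the decay of $\hat\psi$.
\item Those with $|\xi(v)|>\eta|\xi|$. Here $|\varphi'|\asymp L|\xi|$ on the
unit disc, and we integrate by parts in $\hat\mu$.
\item Those with $|\xi(v)|,|\xi(b)|\leq\eta|\xi|$. Here we use (b) and
integrate by parts in $\hat\nu$.
\end{itemize}

Split the remaining terms into $O(\log L)$ shells $K/2<|\xi|\leq K$ with
$K_0\leq K\leq2L^\delta/\eps$. Fix a shell and put $u:=K\kappa L^2$. By (b)
and stationary phase, $|\hat\nu(\xi)|\lesssim K^{-1}$. Since
$|\xi(b)|>\eta|\xi|$, we have $1+|\varphi''|\asymp1+u$ on the unit disc.
The Hessian determinant of $\re\varphi$ is $-|\varphi''|^2$, so stationary
phase gives $|\hat\mu(\xi)|\lesssim(1+u)^{-1}$. If
$L|\xi(v)|>L^\delta(1+u)$, then $\hat\mu(\xi)$ is smaller than any power of
$L$, by integration by parts. (Here and above we take $v=c'(0)$; see the
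remark following the proof.) Thus the shell contributes essentially at most
\[ \Sigma:=K^{-2}(1+u)^{-2}\,\#(R\setminus\Xi), \]
where $R$ is the set in Lemma~\ref{lm:Count} for
$\lambda:=L^{\delta-1}(1+u)$.

Suppose that $R$ has rank at least three. The function $K^2/(1+u)$
increases with $K$, so \eqref{eq:Large} yields
\[ y:=\frac{K^2\lambda}{(1+u)^2}\lesssim
\frac{L^{3\delta}}{L\eps(\eps+\kappa L^2)}\leq L^{3\delta-\gamma}. \]
Lemma~\ref{lm:Count}(1) now gives
$\Sigma\lesssim L^\delta(y^{1/3}+y)+K^2L^{2\delta-2}\lesssim L^{-\gamma/6}$.

Suppose that $R$ has rank at most two. If $u\geq L^{1/4}$, then
$\Sigma\lesssim L^{-1/2}$. Otherwise $\lambda\leq L^{-1/2}$. If $R$ then
contains two independent vectors of length at most $K_0$, we have
$R\subseteq\Xi$ and $\Sigma=0$. If it does not, Lemma~\ref{lm:Count}(2)
gives $\Sigma\lesssim1/K_0$. This proves the claim.

\smallskip\noindent{\em Step 3: all ribbons.}
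For each pair $(L,\eps)$ choose a maximal $\eps$-separated set of ribbons.
The distance used is the largest of the distances between the vectors $v$,
between the vectors $g$, and between the maps $c:\{|s|\leq L\}\to A$ in the
uniform metric. By the Taylor approximation, this set has at most $L^{D'}$
elements, where $D'$ depends only on $\gamma$.

Take $N$ with $N\beta>D'+1$, and independent Haar-distributed points
$a_1,\ldots,a_N\in A$. For a chosen ribbon, the probability that $X$
vanishes at all the $a_i$ is $O(L^{-N\beta})$. These probabilities have a
finite sum. So we can fix $a_1,\ldots,a_N$ such that the union
$W(\gamma):=\bigcup_i(W_1+a_i)$ is disjoint, and such that every chosen
ribbon with $L$ large has $X(a_i)>0$ for some $i$.

Now let $\Phi$ be any ribbon with $L$ large, and compare it with a nearest
chosen one. We obtain a translate $\tilde\alpha$ of one of our arcs, lying
in $\tW(\gamma)$, and points $|s_0|\leq L/2$ and $|z_0|\leq1/2$ with
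\[ |\Phi(s_0,0)-\tilde\alpha(z_0)|\leq2\eps,\qquad
|\det(v,g,\tilde\alpha'(z_0))|\geq\eta/2. \]
On the ball of radius $L^\gamma\eps$ about $(s_0,0,z_0)$, the derivative of
$(s,t,z)\mapsto\Phi(s,t)-\tilde\alpha(z)$ differs by $o(1)$ from the matrix
$(v,g,-\tilde\alpha'(z_0))$. By the inverse function theorem this map has a
regular zero, which is the required transversal intersection.
\end{proof}

In the proof we took $v=\partial_s\Phi(0,0)$. This is harmless: replacing
$v$ by $\partial_s\Phi(0,0)$ changes the first bound in
Definition~\ref{de:Ribbon} by a factor of two, and the bounds on $|v|$,
$|v\wedge b|$, $|v\wedge g|$ by $o(1)$, which affects only the constants.
The ribbons used below satisfy this equality exactly.

\section{Proofs of the main results}\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Positive}]
Choose coordinates with $\ZZ^n\subseteq\Lambda$, and let
$p\in\CC^n\setminus\tW$. Apply to the domain of Lemma~\ref{lm:Basin} a
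linear automorphism sending the first basis vector to $\omega$, followed by
a large dilation. We obtain a domain $\Omega\cong\CC^n$ that contains
\[ \{x\mid0\leq\re x_j\leq\log2,\ |\im x_j|\leq\pi\text{ for all }j\}, \]
and whose points have the form $t\omega+O(1+|t|^{1/2})$. By
Lemma~\ref{lm:Plane}, the coordinatewise exponential $D:=\exp\Omega$
satisfies the hypothesis of Proposition~\ref{prop:Room}.

The conditions $\delta\leq|a_j-p_j|\leq2\delta$ for all $j$ define a fixed
proportion $(3/4)^n$ of the polydisc. So for small $\delta$ there is such a
point $a$ with $(a+\delta D)\cap\tW=\emptyset$. The map
$x\mapsto a+\delta\exp x$ is locally biholomorphic, sends $\Omega$ into
$\CC^n\setminus\tW$, and takes the value $p$.
\end{proof}

\subsection*{Limits of maps that miss the curve}

We return to $A=A_\tau$ and the curves $W(\gamma)$. A holomorphic map into
$\CC^3$ {\em misses} $W(\gamma)$ if it has no transversal intersection
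with $\tW(\gamma)$. This property is preserved under composition on the
right. We study such maps through limits of normalised logarithms, as in
the potential-theoretic approach to value distribution theory
\cite{Eremenko}.

We use the following facts \cite[Section 3.2]{Hormander}. A sequence of
plurisubharmonic functions on a ball that is locally bounded above has a
subsequence that converges in $L^1_{\rm loc}$ and almost everywhere, or
else locally uniformly to $-\infty$. In the first case the gradients also
converge in $L^1_{\rm loc}$. By Hartogs' lemma, the upper limit of the
maxima on a compact set is at most the maximum there of the
plurisubharmonic limit.

Let $B\subseteq\CC^3$ be an open ball, and let $f_k:B\to\CC^3$ be
holomorphic. Suppose that $\log\|df_k\|\leq CM_k$ with $M_k\geq k$, and
that $M_k^{-1}\log|\det df_k|$ does not tend locally uniformly to
$-\infty$. Along a subsequence we obtain plurisubharmonic functions
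\[ u_j:=\lim M_k^{-1}\log\|\textstyle\bigwedge^jdf_k\|\qquad(j=1,2,3). \]
Comparing singular values gives
\begin{equation}\label{eq:Concave}
u_2\leq2u_1,\qquad u_3\leq3u_1,\qquad u_1+u_3\leq2u_2.
\end{equation}

For a matrix $Y$, the set of unit vectors $e$ with $|Ye|<\|Y\|/k$ has
measure $O(k^{-2})$. By Fubini and Borel--Cantelli, after a generic
unitary change of the coordinates on $B$ we therefore have
$M_k^{-1}\log|\partial_jf_k|\to u_1$ for $j=1,2,3$. Along a further
subsequence, the normalised logarithms of
$|\partial_if_k\wedge\partial_jf_k|$ have limits, and so do those in
\[ q_j:=\lim M_k^{-1}\log|\partial_jf_k\wedge\partial_j^2f_k|. \]
These last limits may be identically $-\infty$. By Cauchy's estimates,
$q_j\leq2u_1$.

\begin{lm}\label{lm:Limit}
Fix $\gamma\leq10^{-3}$. Suppose that, for large $k$, the map $f_k$ misses
$W(\gamma_k)$, where $\gamma_k\leq\gamma$ and $L_0(\gamma_k)\leq M_k$. Then
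at almost every point with $u_1>0$:
\begin{enumerate}
\item $u_2\leq(\frac12+20\gamma)u_1$;
\item if $u_2\geq\frac12u_1$, then $q_j\leq(\frac12+40\gamma)u_1$ for all
$j$.
\end{enumerate}
\end{lm}

\begin{proof}
We treat $j=1$. Let $x$ be a point at which all the sequences above
converge to the values of their limits. We may assume that these values
are finite, unless the limit is identically $-\infty$. Suppose that
$u_1(x)>0$, put $\sigma:=e^{M_ku_1(x)}$, and write $f=(f^1,f^2,f^3)$ for
$f_k$.

Let $G$ be one of the vectors $\partial_if$, $\partial_1f\wedge\partial_if$,
$\partial_1f\wedge\partial_1^2f$ whose limit is finite. By Hartogs' lemma
and upper semicontinuity, $|G|\leq\sigma^{\gamma/2}|G(x)|$ on a fixed small
ball about $x$. By Cauchy's estimates, therefore,
\begin{equation}\label{eq:Stable}
|G-G(x)|\leq\sigma^{-3\gamma}|G(x)|\quad\text{within distance }
\sigma^{-4\gamma}\text{ of }x.
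\end{equation}
If the limit is $-\infty$, then $G$ is smaller than every power of $\sigma$
there.

Pass to a subsequence and renumber, so that $\partial_1f^1$ is a largest
entry of $\partial_1f(x)$, and so that
$|\partial_1f\wedge\partial_2f|\geq|\partial_1f\wedge\partial_3f|$ at $x$.
All columns of $df(x)$ have length $\sigma^{1+o(1)}$. It follows that
$|\partial_1f\wedge\partial_2f|=\sigma^{u_2/u_1+o(1)}$ at $x$.

Keep the third coordinate fixed. By \eqref{eq:Stable}, we may use
$s:=f^1-f^1(x)$ and the increment $t'$ of the second coordinate as
coordinates on the set where $|s|\leq\sigma^{1-6\gamma}$ and
$|t'|\leq\sigma^{-6\gamma}$. In these coordinates $f$ becomes a map $\Phi$
with
\[ \partial_s\Phi=\frac{\partial_1f}{\partial_1f^1},\qquad
\partial_{t'}\Phi=\frac{\iota(\partial_1f\wedge\partial_2f)}{\partial_1f^1},
\qquad
\partial_s^2\Phi=
\frac{\iota(\partial_1f\wedge\partial_1^2f)}{(\partial_1f^1)^3}, \]
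where $\iota(y\wedge z):=y^1z-z^1y$. By \eqref{eq:Stable}, these vectors are
constant up to a relative error $O(\sigma^{-3\gamma})$, except that the last
one may instead be negligible. Their first entries are $1,0,0$. The last
two have lengths
\[ \ell=\sigma^{u_2/u_1-1+o(1)}\qquad\text{and}\qquad
\kappa=\sigma^{q_1/u_1-3+o(1)}, \]
where we take $\kappa:=0$ in the negligible case. Put $t:=\ell t'$, and
take a power of two $L\asymp\sigma^{1-7\gamma}$. Then $\Phi$ restricts to a
$\gamma$-ribbon for every power of two $\eps\in[L^{-2/3},L^{-1/3}]$ that
satisfies $\eps\leq\sigma^{-7\gamma}\ell$ and \eqref{eq:Large}.

If (1) fails at $x$, take $\eps\asymp\sigma^{-1/2+10\gamma}$. Then
$L\eps^2\asymp\sigma^{13\gamma}$. If (2) fails at $x$, take
$\eps\asymp\sigma^{-1/2-8\gamma}$. Then $L^3\eps\kappa\gtrsim\sigma^{11\gamma}$.
In both cases we get a $\gamma$-ribbon, which restricts to a
$\gamma_k$-ribbon. Its length exceeds $M_k\geq L_0(\gamma_k)$ for large
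$k$. By Proposition~\ref{prop:Ribbon}, $f_k$ does not miss $W(\gamma_k)$, a
contradiction.
\end{proof}

\begin{lm}\label{lm:Jacobian}
For each $\gamma$ there is $M_0$ with the following property. If a map $f$
on the unit ball misses $W(\gamma)$, and $\log\|df\|\leq M$ with
$M\geq M_0$, then $\log|\det df(0)|\leq41\gamma M$.
\end{lm}

\begin{proof}
Otherwise we obtain limits with $u_1\leq1$ and $u_3(0)\geq41\gamma$. But
\eqref{eq:Concave} and Lemma~\ref{lm:Limit}(1) give $u_3\leq40\gamma$
almost everywhere, hence everywhere.
\end{proof}

\subsection*{The borderline case}

The next lemma says that the extremal case of Lemma~\ref{lm:Limit} is
rigid.

\begin{lm}\label{lm:Harmonic}
If $u_3=0$, $u_2\leq u_1/2$, and $q_j\leq u_1/2$ for all $j$, then
$U:=u_1$ is harmonic on $B$.
\end{lm}

\begin{proof}
By \eqref{eq:Concave}, $U\geq0$. At almost every point, the singular values
of $Y_k:=df_k$ are $e^{M_kU}$, $e^{-M_kU/2}$, $e^{-M_kU/2}$. Here and below
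we suppress factors $e^{o(M_k)}$.

For $z\in\CC$ put $x':=x+ze_1$ and $U':=U(x')$. Along a subsequence, the
functions
\[ M_k^{-1}\log\|\operatorname{adj}Y_k(x)\cdot Y_k(x')\| \]
converge to a plurisubharmonic function $\Psi(x,z)$. Since $u_3=0$, the
limit is nonnegative, and it is also the limit of
$M_k^{-1}\log\|Y_k(x)^{-1}Y_k(x')\|$. Put $\phi(s):=\max(s,-s/2)$. We claim
that, almost everywhere,
\begin{equation}\label{eq:Sandwich}
\phi(U'-U)\leq\Psi(x,z)\leq
\int_0^1\phi\Bigl(\frac{d}{dt}U(x+tze_1)\Bigr)dt.
\end{equation}
The first inequality follows by comparing the largest singular values at
$x$ and $x'$, and then the smallest ones.

For the second, put $y_k:=\partial_1f_k$. Consider the functions
$M_k^{-1}\log|y_k|$ and $M_k^{-1}\log^+|y_k\wedge\partial_1y_k|$. We may
assume that they converge in $W^{1,1}_{\rm loc}$ with summable errors. By
Fubini, they then converge uniformly on almost every segment $[x,x']$, to
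absolutely continuous limits $U$ and $\max(q_1,0)\leq U/2$. Let $m$ be the
minimum of $U$ on such a segment. The speed of the point
$[y_k]\in\mathbb{P}^2$ is $|y_k\wedge\partial_1y_k|/|y_k|^2$. So the angle
between $y_k(x)$ and $y_k(x')$ is at most $e^{-3M_km/2}$.

For any unit vector $e$, orthogonal projection now gives
\begin{align*}
Y_k(x')e&=a\,y_k(x')+r, & |a|&\leq1, & |r|&\leq e^{-M_kU'/2},\\
y_k(x')&=a'y_k(x)+r', & |a'|&\leq e^{M_k(U'-U)}, &
|r'|&\leq e^{M_k(U'-3m/2)}.
\end{align*}
The matrix $Y_k(x)^{-1}$ has norm $e^{M_kU/2}$, and it sends $y_k(x)$ to
$e_1$. Hence
\[ \Psi\leq\max\bigl(U'-U,\ \tfrac12(U-U'),\ U'+\tfrac12U-\tfrac32m\bigr)
=(U'-m)+\tfrac12(U-m). \]
This proves \eqref{eq:Sandwich}.

Replace $z$ by $tz$ in \eqref{eq:Sandwich}, divide by $t>0$, and let
$t\to0$. Since $U\in W^{1,1}_{\rm loc}$, both bounds converge in
$L^1_{\rm loc}$ to
\[ \rho(x,z):=\phi\bigl(2\re(z\,\partial_1U(x))\bigr). \]
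So the complex Hessian of $\rho$ is a positive semidefinite matrix of
measures. Fix a Borel representative of $\partial_1U$. As $\rho$ is
piecewise linear in $z$, the measure $\partial_z\bar\partial_z\rho$ is
concentrated on
\[ Z:=\{(x,z)\mid\partial_1U(x)\neq0,\ \re(z\,\partial_1U(x))=0\}. \]
By the Cauchy--Schwarz inequality, so is the off-diagonal entry
$\partial_z\bar\partial_1\rho$. The same holds for $\rho(x,-z)$.

Now $\rho(x,z)-\rho(x,-z)=\re(z\,\partial_1U(x))$. Applying
$\partial_z\bar\partial_1$, we find that the product of the measure
$\partial_1\bar\partial_1U$ with area measure in $z$ is concentrated on
$Z$. But every fibre of $Z$ over $B$ has area zero. Therefore
$\partial_1\bar\partial_1U=0$. The other two coordinates are treated in the
same way.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:Negative}}

It remains to find a ball on which the limit cannot be harmonic. The
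selection follows the pattern of Lewis's proof of Picard's theorem
\cite{Lewis}, but we must also keep the Jacobian from being small. We write
$B(x,r)$ for a closed ball, and $B(r):=B(0,r)$.

\begin{lm}\label{lm:Select}
There are absolute constants $K$ and $C_1$ with the following property.
Suppose that a nondegenerate entire map misses $W(\gamma)$. Then, for
arbitrarily large $M$, some entire map $f$ that misses $W(\gamma)$ satisfies
\begin{gather*}
\max_{B(1)}\log\|df\|\leq M,\qquad
\max_{B(2)}\log\|df\|\geq(2-\gamma)M,\\
\max_{B(30)}\log\|df\|\leq KM,\qquad
\max_{B(1/2)}\log|\det df|\geq-C_1\gamma M.
\end{gather*}
\end{lm}

\begin{proof}
Compose the given map on the right with $(e^{x_1^2},e^{x_2^2},e^{x_3^2})$.
The result $f$ is nondegenerate, and
$m(r):=\log(r\max_{B(r)}\|df\|)\gtrsim r^2$ for large $r$. So
$m(2r)\geq3m(r)$ for arbitrarily large $r$. Replace $f(x)$ by $f(rx)$ for
such an $r$, and put $u:=\log\|df\|$ and $w:=\log|\det df|$.

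Call $(x,r,M)$ {\em admissible} if $r\leq1$, $M\geq M_0$,
$3\log(16/r)\leq\gamma M$, and
\[ \max_{B(x,r)}u\leq M,\qquad\max_{B(x,2r)}u\geq2M,\qquad
\max_{B(x,r/2)}w\geq-C_0\gamma M. \]
The absolute constants $C_0$, and $K_1\geq2$ below, will be chosen shortly.
By construction, $(0,1,M)$ is admissible for some $M$, which we can make as
large as we like. Put $K:=2^{240}K_1$.

Suppose that $(x,r,M)$ is admissible and that $\max_{B(x,30r)}u>KM$. Then
there are radii $r<t_0<\cdots<t_{240}<30r$ with
$\max_{B(x,t_i)}u=2^iK_1M$. Choose $i$ with $t_{i+1}-t_i\leq r/8$, and put
$M':=2^iK_1M$. The value $2M'$ is taken by $u$ at a point $y$ with
$|y-x|=t_{i+1}$. Let $x'\in[x,y]$ be at distance $t_i-r/4$ from $x$. Then
\[ \max_{B(x',r/4)}u\leq M'\qquad\text{and}\qquad
\max_{B(x',r/2)}u\geq2M'. \]
Lemma~\ref{lm:Jacobian}, applied on balls of radius $r/16$, gives
$w\leq42\gamma M'$ on $B(x,t_i-r/16)$. On this ball, apply the weak Harnack
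inequality to the nonnegative superharmonic function $42\gamma M'-w$. With
an absolute constant $C\geq1$ we get
\[ \max_{B(x',r/8)}w\geq-C(42\gamma M'+C_0\gamma M). \]
Take $K_1:=2C$ and $C_0:=84C$. Then $(x',r/4,M')$ is admissible, and
$M'\geq2M$.

When this step is iterated, the balls stay in a compact set, on which $u$
is bounded above. So we reach an admissible triple with
$\max_{B(x,30r)}u\leq KM$. The map $z\mapsto f(x+rz)$ has the required
properties, with $C_1:=C_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Negative}]
We show that $W(1/k)$ works for some $k\geq1000$. Suppose not. Lifting to
$\CC^3$ and applying Lemma~\ref{lm:Select}, we obtain maps $f_k$ that miss
$W(1/k)$, with numbers $M_k\geq\max(k,L_0(1/k))$. Form the limits $u_j$ and
$q_j$ on the interior of $B(30)$. Lemma~\ref{lm:Limit} applies for every
fixed $\gamma$.

Part (1) of that lemma and \eqref{eq:Concave} give $u_3\leq0$, while
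Hartogs' lemma gives $\max_{B(1/2)}u_3\geq0$. So $u_3=0$ by the maximum
principle. By \eqref{eq:Concave}, we then have $u_1\geq0$ and
$u_2\geq u_1/2$. Where $u_1>0$, Lemma~\ref{lm:Limit} yields $u_2\leq u_1/2$
and $q_j\leq u_1/2$. These inequalities also hold where $u_1=0$, because
$u_2,q_j\leq2u_1$.

By Lemma~\ref{lm:Harmonic}, $u_1$ is a nonnegative harmonic function on the
ball of radius $30$ in $\RR^6$. It satisfies $u_1(0)\leq1$ and, by Hartogs'
lemma, $\max_{B(2)}u_1\geq2$. But Harnack's inequality gives
$\max_{B(2)}u_1\leq\frac{16}{15}\bigl(\frac{15}{14}\bigr)^5<2$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Blowup}]
The blow-up along $W$ contains $A\setminus W$, so the first statement
follows from Theorem~\ref{thm:Positive}. For the second, take $W$ as in
Theorem~\ref{thm:Negative}. A nondegenerate map to the blow-up induces a
nondegenerate map $\CC^3\to A$ under which the ideal of $W$ pulls back to a
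locally principal ideal. At a transversal intersection point, however, the
pull-back defines a submanifold of codimension two. Finally, Oka manifolds
are dominable \cite{Forstneric}.
\end{proof}

For curves, our two theorems leave three dimensions undecided.

\begin{que}
Is the complement of every curve in a compact complex torus of dimension
four, five or six dominable?
\end{que}

The bound $n>6d$ enters only through Lemma~\ref{lm:Plane}. To improve it by
our method, one would need a nondegenerate entire map into $(\CC^*)^n$
whose image satisfies the hypothesis of Proposition~\ref{prop:Room} for a
larger $d$.

\end{document}
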